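\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\IZFR}{\mathrm{IZF}_R}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Barr}{\mathrm{Barr}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\jv}[1]{\|#1\|}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
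\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\res}{{\upharpoonright}}

\title{On the Strength of Replacement in Intuitionistic Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is an old problem whether $\IZFR$, intuitionistic set theory with Replacement in place of Collection, is as strong as $\ZF$. We show that it becomes as strong when we add one sentence, which says that the Axiom of Foundation survives in some Boolean cover of the universe. This sentence is a weak form of Barr's covering theorem. It implies neither Collection nor the double negation of excluded middle. With it, $\IZFR$ proves exactly the $\Pi^0_2$ theorems of $\ZF$, and exactly its $\Pi^1_1$ theorems in Kleene normal form. The proof rests on a boundedness theorem for Boolean-valued cumulative hierarchies, which holds in $\IZFR$ with no additional axiom. We do not decide the strength of $\IZFR$ itself, but the boundedness theorem restricts the models that could show it to be weaker than $\ZF$.
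\end{abstract}

\tableofcontents

\section{Outline}

Section~\ref{sec:intro} describes the problem and earlier work on it, and fixes our conventions about classes and the metatheory.

Section~\ref{sec:levels} introduces Boolean covers and Boolean-valued levels of the cumulative hierarchy. There we formulate the axiom of Boolean Foundation and derive it from Barr's theorem. The section ends with the statements of the Main Theorem~\ref{thm:main} and the Boundedness Theorem~\ref{thm:bounded}.

Section~\ref{sec:machinery} proves the Boundedness Theorem. It has two ingredients. One is a classical first-order theory of levels in which a regularity scheme does the work of Collection. The other is an ideal of the Boolean algebra, defined from a class of levels, modulo which any given instances of that scheme hold.

Section~\ref{sec:arithmetic} deduces the Main Theorem. Section~\ref{sec:howmuch} shows that Boolean Foundation brings back neither classical logic nor Collection, and records what our argument gives without it. We close with some questions.

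\section{Introduction}
\label{sec:intro}

\subsection{Replacement and Collection}

The theory $\IZFR$ has intuitionistic logic. Its axioms are Extensionality, Pairing, Union, Infinity and Power Set, with the schemes of Separation, $\in$-induction and Replacement for all formulas. Replacement is
\[
\forall x \in a\, \exists! y\, \phi(x,y) \to \exists b\, \forall x \in a\, \exists y \in b\, \phi(x,y).
\]
Dropping uniqueness from the hypothesis gives Collection, and the theory $\IZF$. With classical logic both theories are $\ZF$.

Friedman proved that $\IZF$ is equiconsistent with $\ZF$ \cite{Friedman73} and has the same $\Pi^0_2$ theorems \cite{Friedman78}. Both proofs use Collection, and the two schemes behave quite differently. Myhill showed that $\IZFR$ has the existence property \cite{Myhill}. Friedman and \v{S}\v{c}edrov showed that $\IZF$ lacks it \cite{FS}, so that Collection does not follow from Replacement; see also Goodman \cite{Goodman}. They further state a separation of the provably recursive functions of the two theories, which we do not use. Whether $\IZFR$ is equiconsistent with $\ZF$ has remained open.

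Two recent papers are close to ours. Saving \cite{Saving} separates Collection from Shulman's structural form of Replacement \cite{Shulman}, and asks where the resulting theory lies in the interval between $\IZFR$ and $\IZF$. His question led us to ask how little is needed to cross the whole interval. Carneiro \cite{Carneiro} treats an analogous problem in type theory. He proves the consistency of $\ZF$ in the type theory of Lean, without choice, from the double negation of excluded middle.

\subsection{Boolean covers}

One obtains classical logic in $\IZFR$ by taking truth values in a complete Boolean algebra $B$. The difficulty is that an object which is unique in the $B$-valued sense need not have a unique representative, and may exist only locally on $B$. Replacement therefore says nothing directly about it.

Our extra axiom, Boolean Foundation or $\BF$, asks for a single $B$, faithful to the ambient truth values, over which every set embeds in a level of the cumulative hierarchy. Classically this holds as soon as every set lies in some $V_\alpha$. It is also a consequence of Barr's theorem \cite{Barr} applied to the topos of sets.

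Even under $\BF$, Replacement can fail in the $B$-valued universe. We do not try to verify it there. We use Replacement to find an ideal of $B$ which can be discarded, and we obtain a fragment of $\ZF$ modulo that ideal.

Several steps have familiar ancestors. Reducing modulo an ideal and then completing the quotient is the pattern of a generic ultrapower. Our ideal is defined in one step, in the spirit of Pataraia's fixed point theorem, because transfinite iteration to a fixed point is not constructively available \cite{BL}. The extraction of numerical witnesses in Section~\ref{sec:truncation} is a relative of Friedman's translation \cite{Friedman78}.

\subsection{A note on the metatheory}

A class is a formula with parameters, and statements about classes are theorem schemes. We reason intuitionistically in $\IZFR$, with three exceptions. Arguments said to take place in type theory are classical, and will be interpreted with Boolean truth values. Section~\ref{sec:regularity} is a classical argument about first-order theories; its only output is a finite formal proof. The models in Sections~\ref{sec:notLEM} and~\ref{sec:notColl} are built in $\ZFC$.

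Transitive closures and definitions by $\in$-recursion are available in $\IZFR$, since the partial solutions of a recursion are unique. Apart from these, we use Replacement in the following form.

\begin{lemma}
\label{lem:union}
Let $I$ be a set and let $(X_i)_{i \in I}$ be a family of classes given by one formula. The union of those $X_i$ which are sets is a set.
\end{lemma}

\begin{proof}
Use Separation to form the set of $i \in I$ for which some set has the same members as $X_i$. That set is unique by Extensionality, so Replacement and Union apply.
\end{proof}

\section{Logic and Axioms of Boolean Covers}
\label{sec:levels}

\subsection{Boolean-valued type theory}

By \textbf{type theory} we mean classical higher-order logic without choice. It has a sort $\mathbb{N}$ satisfying the Peano axioms, possibly other base sorts, and product and power sorts with extensionality and comprehension. A sentence with no base sort other than $\mathbb{N}$ is a sentence of \textbf{higher-order arithmetic}. We also read such a sentence as a sentence of set theory, in the usual way.

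A \textbf{complete Boolean algebra} is a frame in which every element has a complement. We do not require $0 \neq 1$. If $j$ is an element of a frame $F$, then
\[
F_j = \{u \in F \mid u = ((u \to j) \to j)\}
\]
is a complete Boolean algebra, namely the double negation algebra of the frame of elements above $j$. Its meets are those of $F$, its least element is $j$, and the complement of $u$ is $u \to j$.

Fix a complete Boolean algebra $B$. For a proposition $p$, write
\[
[p] = \bigvee \{b \in B \mid b = 1 \land p\}.
\]
We present the category $\Sh(B)$ by $B$-valued sets \cite{FourmanScott}. An object $X$ is a set $|X|$ with a $B$-valued partial equivalence relation, and an arrow is a $B$-valued functional relation. The following standard facts have intuitionistic proofs which do not use Collection.

\begin{itemize}
\item[S1] $\Sh(B)$ is a Boolean topos with a natural numbers object. A sentence $\theta$ of type theory about finitely many of its objects and relations has a value $\bv{\theta} \in B$, and type theory is sound for these values.
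\item[S2] Subobjects, quotients and functions defined in type theory are actual objects and arrows of $\Sh(B)$. The subobjects of $X$ are represented by functions $|X| \to B$, so they form a set.
\item[S3] Let $\Delta X$ be the set $X$ with equality $[u = v]$. The functor $\Delta$ preserves finite limits, images and the natural numbers object. Hence it preserves primitive recursive predicates.
\end{itemize}

Let $P$ be a primitive recursive predicate of finite sequences of numbers. Applying S3 to $f : \omega \to \omega$ gives
\begin{equation}
\label{eq:sigma}
\bv{\forall g\, \exists m\, P(g \res m)} \ \leq\ \bv{\exists m\, P(\Delta f \res m)} \ =\ [\exists m\, P(f \res m)].
\end{equation}

\begin{definition}
A \textbf{Boolean cover} is a complete Boolean algebra in which $[p] = 1$ implies $p$, for every proposition $p$.
\end{definition}

Equivalently, the geometric morphism from $\Sh(B)$ to the topos of sets is a surjection. Boolean covers exist in $\IZFR$. Indeed, let $\Omega$ be the frame of truth values and take $\prod_{q \in \Omega} \Omega_q$. The component of $[p]$ at $q$ is $(p \to q) \to q$, which at $q = p$ is $p$.

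\subsection{Levels}

In type theory we can compare the ranks of elements of well-founded structures, both within one structure and across two. This lets us describe the structures $V_\alpha$ up to isomorphism.

\begin{definition}
A \textbf{level} is an infinite, extensional, well-founded structure $(M,\in)$ with the following property: for each $a$ in $M$, every set of elements of smaller rank than $a$ is the set of members of an element of $M$. A \textbf{marked level} $x = (M_x,S_x)$ is a level $M_x$ with a set $S_x$ of finite sequences from $M_x$.

An \textbf{initial embedding} of $M$ in $N$ is an isomorphism of $M$ with a transitive subset of $N$. We write $M \preceq N$ if there is one, and $M \prec N$ if moreover $N \not\preceq M$.
\end{definition}

We regard a level as marked by the empty set. The relations $\preceq$ and $\prec$ ignore markings, while $\cong$ respects them. The next lemma is essentially Zermelo's quasi-categoricity theorem \cite{Zermelo}.

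\begin{lemma}
\label{lem:zermelo}
Type theory proves the following for levels $M$ and $N$.
\begin{enumerate}
\item There is at most one initial embedding of $M$ in $N$. Either $M \preceq N$ or $N \preceq M$.
\item If $M \prec N$, then every subset of the image of $M$ is the set of members of an element of $N$.
\item $\mathbb{N}$, with Ackermann's membership relation, is a least level. The power set of $M$ carries a level $M^+$ with $M \prec M^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By extensionality and induction, isomorphisms between transitive subsets of $M$ and of $N$ agree where both are defined, as do their inverses. Their union $e$ is thus the largest such isomorphism, and it preserves ranks. Suppose that $e$ is neither total nor onto. Take $a$ of least rank outside its domain and $b$ of least rank outside its image. By symmetry, assume that the rank of $a$ is at most that of $b$. The members of $a$ are in the domain of $e$, and their images have smaller rank than $b$. These images are therefore the members of an element of $N$, and $e$ extends to $a$. This contradiction proves (1).

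For (2), let $b$ have least rank outside the image of $M$. All its members are in the image. If some element of $M$ had rank at least that of $b$, their preimages would form an element of $M$, and $b$ would be in the image. So the whole image has smaller rank than $b$, and the definition of a level applies.

For (3), the Ackermann structure is a level whose proper rank-initial segments are finite, so it is least by (1) and (2). For subsets $S,T$ of $M$, declare that $S$ is a member of $T$ when $S$ is the set of members of some element of $T$. This relation is extensional and well-founded. Sending $a$ to its set of members is an initial embedding of $M$, which is not onto by Cantor's theorem. Every element not of maximal rank lies in the image, so every set of such elements is represented, and $M^+$ is a level.
\end{proof}

A \textbf{$B$-level} is a structure in $\Sh(B)$ which is a level with value $1$. Marked $B$-levels are defined likewise.

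\begin{lemma}
\label{lem:Blevels}
\begin{enumerate}
\item Given $b \in B$ and $B$-levels $N,N'$, there is a $B$-level $M$ with $b \leq \bv{M \cong N}$ and $\neg b \leq \bv{M \cong N'}$.
\item Any two $B$-levels have an upper bound for $\preceq$, with value $1$.
\item For each $B$-level $V$ there is a set $I_V$ of marked $B$-levels such that, for every marked $B$-level $x$, some $i \in I_V$ satisfies $\bv{x \preceq V} \leq \bv{x \cong i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), define $M$ by cases as a substructure of the disjoint union of $N$ and $N'$. For (2), take $b = \bv{N' \preceq N}$. For (3), let $I_V$ consist of the marked $B$-levels carried by subobjects of $V$, with the induced membership relation. This is a set by S2. Given $x$, define $i$ in type theory to be the image of $x$ in $V$ if $x \preceq V$, and to be $V$ otherwise.
\end{proof}

\subsection{Boolean Foundation}

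We consider two sentences of set theory.

\begin{itemize}
\item[$\BF$] There is a Boolean cover $B$ such that every set $X$ has a monomorphism $\Delta X \to M$ into some $B$-level $M$.
\item[$\Barr$] There is a Boolean cover $B$ such that every epimorphism of $\Sh(B)$ splits.
\end{itemize}

The first resembles the axiom of well-founded materialization \cite{Shulman}, imposed on a cover. The second is the conclusion of Barr's theorem for the topos of sets. It says that the axiom of choice can be forced, a condition studied classically by Blass \cite{Blass}. Taking $B = \{0,1\}$ shows that $\ZF$ proves $\BF$ and that $\ZFC$ proves $\Barr$.

\begin{proposition}
\label{prop:barr}
$\IZFR$ proves that $\Barr$ implies $\BF$.
\end{proposition}

\begin{proof}
If epimorphisms split, every object of $\Sh(B)$ has a choice function, and hence a well-ordering by Zermelo's argument. Let $X$ be an object, enlarged so as to contain $\mathbb{N}$, and argue in type theory. The levels carried by subsets of $X$ form a directed system under initial embeddings. Its limit $Y$ is a quotient of a subset of $\mathcal{P}(X) \times \mathcal{P}(X^2) \times X$, and is a level. The level $Y^+$ does not inject into $X$, since otherwise $Y^+ \preceq Y$. So, given well-orderings of $X$ and $Y^+$, there is a unique isomorphism of $X$ with an initial segment of $Y^+$. By S2 this is a monomorphism of $\Sh(B)$.
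\end{proof}

\subsection{The Main Theorem}

\begin{theorem}[Main Theorem]
\label{thm:main}
Let $\sigma$ be a sentence $\forall f \in \omega^\omega\, \exists m\, P(f \res m)$, with $P$ primitive recursive. The following are equivalent.
\begin{enumerate}
\item $\ZF \vdash \sigma$.
\item $\IZFR + \BF \vdash \sigma$.
\item $\IZFR + \Barr \vdash \sigma$.
\end{enumerate}
In particular, these three theories are equiconsistent, prove the same $\Pi^0_2$ sentences, and have the same provably recursive functions.
\end{theorem}

The last assertion follows because $\forall k\, \exists m\, Q(k,m)$ is equivalent to $\forall f\, \exists m\, Q(f(0),m)$. The three theories also agree on which primitive recursive orderings they prove to be well-founded, in the sense that every sequence stops descending.

The Main Theorem comes from the following result, which needs neither $\BF$ nor a cover. It says that, in order to bound a class by a level, it is enough to do so on the part of $B$ where a given theorem of $\ZF$ is true.

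\begin{theorem}[Boundedness Theorem]
\label{thm:bounded}
Let $\sigma$ be a sentence of higher-order arithmetic provable in $\ZF$, and let $R(M,x)$ be any formula of set theory, possibly with parameters. Then $\IZFR$ proves the following.

Let $B$ be a complete Boolean algebra. For $c \in B$ and a $B$-level $N$, put
\[
R_{c,N} = \{x \mid R(M,x) \text{ for some $B$-level $M$ with } c \leq \bv{M \preceq N}\}.
\]
If $R_{1,N}$ is a set for every $N$, then $R_{\bv{\sigma},N}$ is a set for every $N$.
\end{theorem}

\section{Regularity and the Removable Ideal}
\label{sec:machinery}

We first reduce $\sigma$ to finitely many first-order statements about levels. We then construct an ideal modulo which these statements hold.

\subsection{A first-order theory of levels}
\label{sec:regularity}

Let $\mathcal{L}$ be the following first-order language, with one sort and without equality. It has an $n$-ary relation symbol for each sentence of type theory about $n$ marked levels, where $n \geq 0$. Thus $x \preceq y$, $x \cong y$ and $\sigma$ are all atomic formulas. A quantifier-free formula of $\mathcal{L}$ can be read as a sentence of type theory, with one marked level for each variable.

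The classical theory $\Lev$ has the following axioms.

\begin{itemize}
\item[L1] The universal closure of each quantifier-free formula which type theory proves of all marked levels.
\item[L2] $\forall x\, \exists y\, (x \prec y)$.
\item[L3] $\forall x\, \forall \vec y\, \exists z\, \bigl(z \cong (M_x, \{s \mid \theta(s)\})\bigr)$. Here $\theta$ is any formula of type theory about $x$ and $\vec y$, whose one free variable $s$ ranges over finite sequences from $M_x$.
\end{itemize}

By L1, $\preceq$ is a total preorder. Also by L1, isomorphic marked levels satisfy the same atomic formulas. By induction, $\Lev$ proves that they can be substituted for each other in every formula.

Write $\Bd_y\, \phi(y)$ for $\exists z\, \forall y\, (\phi(y) \to y \preceq z)$. For a formula $\chi(x,y)$ with no other free variables, put
\[
G_\chi(v) \ :\equiv\ \exists w\, \forall x\, \neg \bigl(x \preceq v \land \chi(x,w) \land \Bd_y\, \chi(x,y)\bigr).
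\]
The \textbf{regularity scheme} consists of the sentences $\forall v\, G_\chi(v)$. It says that the levels are not covered by a family of bounded classes indexed below a single level.

\begin{proposition}
\label{prop:classical}
If $\ZF$ proves the sentence $\sigma$ of higher-order arithmetic, then $\sigma$ follows classically from $\Lev$ and finitely many instances of regularity.
\end{proposition}

\begin{proof}
By the completeness theorem, it suffices to show that $\sigma$ holds in each model $\cD$ of $\Lev$ and the whole regularity scheme.

Consider type theory with a marked level $(M_d,S_d)$ for each $d \in \cD$. By L1, the sentences of this language which hold in $\cD$ as atomic formulas form a complete consistent theory. Let $\cH$ be a Henkin model of it \cite{Henkin}. A quantifier-free formula then holds in $\cD$ exactly when its reading holds in $\cH$.

Let $\cV$ be the direct limit of the structures $M_d$ along their initial embeddings. We identify each $M_d$ with a transitive subset of $\cV$. These subsets form a chain with no largest member. By Lemma~\ref{lem:zermelo}(2), the subsets of $M_d$ represented in $\cV$ are exactly those present in $\cH$, and they are all represented in any larger level. It follows that $\cV$ satisfies Extensionality, Foundation, Pairing, Union and Power Set. The natural numbers of $\cH$ embed in each level as its finite ordinals, and their image is the least inductive set of $\cV$. So $\cV$ satisfies Infinity, and its finite types over $\omega$ are isomorphic to those of $\cH$ over $\mathbb{N}$. It remains to prove Separation and Collection in $\cV$, for then $\sigma$ holds in $\cV$, in $\cH$, and in $\cD$.

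For a formula $\phi(a_1,\ldots,a_k)$ of set theory, let
\[
D_\phi = \bigl\{x \in \cD \bigm| S_x = \{\vec a \in M_x^k \mid \cV \models \phi(\vec a)\}\bigr\}.
\]
We prove by induction on $\phi$ that
\begin{itemize}
\item[(a)] $D_\phi$ is definable in $\cD$ without parameters;
\item[(b)] for each $d \in \cD$ there is $x \in D_\phi$ with $M_x = M_d$.
\end{itemize}
If $\phi$ is atomic, then $D_\phi$ is defined by an atomic formula of $\mathcal{L}$, and (b) is an instance of L3. We have $x \in D_{\neg\phi}$ exactly when some $y \in D_\phi$ has $M_y = M_x$ and $S_x = M_x^k \setminus S_y$. This gives (a) for negations, and L3 gives (b). Conjunctions are handled in the same way.

Now consider $\psi(\vec a) \equiv \exists b\, \phi(\vec a,b)$. Let $\chi(x,y)$ be the formula
\[
\exists z \in D_\phi\, \bigl(x \preceq z \land y \preceq z \land S_x = \{\vec a \in M_x^k \mid \exists b \in M_y\ (\vec a,b) \in S_z\}\bigr).
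\]
By (b) for $\phi$, it says that $S_x$ consists of the tuples from $M_x$ which have a witness to $\psi$ in $M_y$. If $\chi(x,y)$ holds for unboundedly many $y$, then those $M_y$ exhaust $\cV$, because $\preceq$ is total. In that case $x \in D_\psi$.

Fix $d$, and let $w$ witness $G_\chi(d)$. By (b) for $\phi$ and L3, there is $x$ with $M_x = M_d$ and $\chi(x,w)$. By the choice of $w$, $\chi(x,y)$ holds for unboundedly many $y$. Hence $x \in D_\psi$, which proves (b). Since $\chi(x,w)$ holds, we have also shown:
\begin{itemize}
\item[(c)] every tuple from $M_d$ which satisfies $\psi$ has a witness in $M_w$.
\end{itemize}
Conversely, let $x \in D_\psi$. Applying (c) with $d = x$, we see that $\chi(x,y)$ holds for all sufficiently large $y$. So $D_\psi$ is defined by $\neg \Bd_y\, \chi(x,y)$, which proves (a).

By (b), every definable subset of an element of $\cV$ is present in $\cH$, and so Separation holds. Each $M_w$ is represented by an element of $\cV$, so (c) gives Collection.
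\end{proof}

\subsection{Truth modulo an ideal}

We return to $\IZFR$ and fix a complete Boolean algebra $B$. An \textbf{ideal} is a downward closed subset $J \subseteq B$ which contains $0$ and is closed under binary joins. We allow $J = B$.

Let $F$ be the frame of downward closed subsets of $B$. In it,
\[
U \to J = \{d \mid \forall u \in U\ (d \land u \in J)\}.
\]
The complete Boolean algebra $F_J$ has least element $J$ and greatest element $B$, and its meets are intersections. Put
\[
q_J(b) = \{d \mid d \land \neg b \in J\}.
\]

\begin{lemma}
$q_J$ is a Boolean homomorphism $B \to F_J$, and $q_J(b) = 1$ if and only if $\neg b \in J$.
\end{lemma}

\begin{proof}
The set $q_J(b)$ is $U \to J$ for $U = \{u \mid u \leq \neg b\}$, so it lies in $F_J$. Since $J$ is an ideal, $q_J$ preserves finite meets. Since $b \in q_J(b)$, we have $(q_J(b) \to J) \subseteq q_J(\neg b)$. For the reverse inclusion, if $d \land b \in J$ and $d' \land \neg b \in J$, then $d \land d' \in J$. So $q_J$ preserves complements. The last claim is immediate.
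\end{proof}

We interpret $\mathcal{L}$ with values in $F_J$, letting variables range over the class of marked $B$-levels. An atomic formula $\theta(\vec x)$ has the value
\[
\jv{\theta(\vec x)}_J = q_J \bv{\theta(\vec x)}.
\]
Connectives and quantifiers are interpreted by the operations of $F_J$. Although a quantifier ranges over a class, the values of its instances form a subset of $F_J$ by Separation, so their join and meet exist. For each fixed $\phi$, the value $\jv{\phi(\vec x)}_J$ is a definable function of $J$ and $\vec x$.

\begin{lemma}
\label{lem:sound}
For each ideal $J$, classical predicate logic is sound for $\jv{-}_J$, and every axiom of $\Lev$ has value $1$.
\end{lemma}

\begin{proof}
The algebra $F_J$ is Boolean and the domain is inhabited, so the usual soundness proof applies. L1 follows from S1, because $q_J$ is a homomorphism. The witnesses for L2 and L3 are definable in type theory, so by S2 they exist as marked $B$-levels.
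\end{proof}

\subsection{The removable ideal}

Fix a formula $R$ such that $R_{1,N}$ is a set for every $N$. Call a class $\cC$ of $B$-levels \textbf{small} if
\[
\{x \mid \exists M \in \cC\ R(M,x)\}
\]
is a set. Subclasses of small classes are small by Separation. By Lemma~\ref{lem:union}, the union of a set-indexed family of small classes is small. The same lemma gives the following.

\begin{lemma}
\label{lem:fibres}
Let $\tau$ be a definable function from $\cC$ to a set. Suppose that for each $M \in \cC$ the class $\{M' \in \cC \mid \tau(M') = \tau(M)\}$ is small. Then $\cC$ is small. $\square$
\end{lemma}

\begin{definition}
Let $\cC$ be a class of $B$-levels, and put
\[
\cC(c,N) = \{M \in \cC \mid c \leq \bv{M \preceq N}\}.
\]
An element $c \in B$ \textbf{controls} $\cC$ if $\cC(c,N)$ is small for every $B$-level $N$. An element $d \in B$ is \textbf{removable} for $\cC$ if, for every $c \in B$,
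\[
c \lor d \text{ controls } \cC \ \implies\ c \text{ controls } \cC.
\]
We write $J(\cC)$ for the set of removable elements, which exists by Separation.
\end{definition}

By the assumption on $R$, the element $1$ controls every class. Any element above a controlling element is again controlling.

\begin{lemma}
\label{lem:removable}
Let $J = J(\cC)$.
\begin{enumerate}
\item $J$ is an ideal.
\item If $1 \in J$, then $\cC$ is small.
\item Let $d \in B$ and let $N$ be a $B$-level. If $d \in \jv{M \preceq N}_J$ for every $M \in \cC$, then $d \in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $0 \in J$. If $d' \leq d \in J$ and $c \lor d'$ controls, then $c \lor d$ controls, and so $c$ does. If $d,d' \in J$ and $c \lor d \lor d'$ controls, we remove first $d'$ and then $d$.

(2) Since $0 \lor 1$ controls, so does $0$. But $\cC(0,N) = \cC$ for any $N$.

(3) Suppose that $c \lor d$ controls. For $e \in J$, put $c_e = c \lor (d \land \neg e)$. Then $c_e \lor e \geq c \lor d$, and $e$ is removable, so $c_e$ controls.

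Let $N'$ be any $B$-level, and let $N''$ be an upper bound of $N$ and $N'$. Given $M \in \cC(c,N')$, put $e = d \land \neg \bv{M \preceq N}$. By hypothesis $e \in J$. We have $c \leq \bv{M \preceq N'}$ and $d \land \neg e \leq \bv{M \preceq N}$, so $c_e \leq \bv{M \preceq N''}$. Therefore
\[
\cC(c,N') \subseteq \bigcup_{e \in J} \cC(c_e,N''),
\]
and the right side is small. Hence $c$ controls.
\end{proof}

Part (3) says that, modulo its own ideal, $\cC$ is nowhere bounded. To use this for a single member of $\cC$, we need all members of $\cC$ to satisfy the same formulas modulo $J(\cC)$. That ideal changes when we shrink $\cC$. However, the ideals of $B$ form a set, so we can ask for agreement modulo all of them at once.

\begin{definition}
Let $\Phi$ be a finite list of formulas $\phi_1(x,y), \ldots, \phi_r(x,y)$ of $\mathcal{L}$, and let $I$ be a set of marked $B$-levels. The \textbf{type} of a $B$-level $Y$ is the set
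\[
\tp_{\Phi,I}(Y) = \{(J,k,i,d) \mid J \text{ an ideal},\ 1 \leq k \leq r,\ i \in I,\ d \in \jv{\phi_k(i,Y)}_J\}.
\]
For a single formula $\phi(y)$ we omit $k$ and $i$, and write $\tp_\phi(Y)$.
\end{definition}

For fixed $\Phi$ and $I$, all types belong to one set, so Lemma~\ref{lem:fibres} applies to $\tp_{\Phi,I}$.

\begin{lemma}
\label{lem:escape}
Let $Y$ be a $B$-level, and suppose that $\tp_{\Phi,I}(M) = \tp_{\Phi,I}(Y)$ for all $M \in \cC$. Put $J = J(\cC)$. Then for all $k$ and all $i \in I$,
\[
\jv{\phi_k(i,Y) \land \Bd_y\, \phi_k(i,y)}_J = 0.
\]
The same holds for a single formula $\phi(y)$. We do not assume that $Y \in \cC$.
\end{lemma}

\begin{proof}
Meets distribute over joins in $F_J$. So it suffices to fix a marked $B$-level $z$ and show that every element
\[
d \in \jv{\phi_k(i,Y)}_J \cap \jv{\forall y\, (\phi_k(i,y) \to y \preceq z)}_J
\]
lies in $J$. Let $M \in \cC$. Since $M$ has the same type as $Y$, we have $d \in \jv{\phi_k(i,M)}_J$. Hence $d \in \jv{M \preceq z}_J$. Lemma~\ref{lem:removable}(3), applied to the underlying level of $z$, gives $d \in J$.
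\end{proof}

\subsection{Proof of the Boundedness Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Proposition~\ref{prop:classical}, there is a finite list $\Phi$ of formulas $\chi_1, \ldots, \chi_r$ such that $\Lev$ proves $\forall v\, G(v) \to \sigma$, where
\[
G(v) \ :\equiv\ G_{\chi_1}(v) \land \cdots \land G_{\chi_r}(v).
\]
Provably in $\Lev$, the class defined by $G$ is downward closed, and $\preceq$ is total. So if this class is unbounded, it contains everything. Thus
\begin{equation}
\label{eq:unbounded}
\Lev \vdash \neg \Bd_v\, G(v) \to \sigma.
\end{equation}

Now work in $\IZFR$, with $B$ and $R$ as in the theorem. Fix a $B$-level $N$. We must show that
\[
\cC_0 = \{M \mid \bv{\sigma} \leq \bv{M \preceq N}\}
\]
is small. By Lemma~\ref{lem:fibres}, it suffices to fix $V \in \cC_0$ and show that
\[
\cC_1 = \{M \in \cC_0 \mid \tp_G(M) = \tp_G(V)\}
\]
is small. Let $I = I_V$ be the set given by Lemma~\ref{lem:Blevels}(3). By Lemma~\ref{lem:fibres} again, it suffices to fix $Y \in \cC_1$ and show that
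\[
\cC_2 = \{M \in \cC_1 \mid \tp_{\Phi,I}(M) = \tp_{\Phi,I}(Y)\}
\]
is small. Put $J = J(\cC_2)$. We show that $1 \in J$.

Let $x$ be any marked $B$-level, and take $i \in I$ with $\bv{x \preceq V} \leq \bv{x \cong i}$. By invariance under isomorphism and Lemma~\ref{lem:escape}, for each $k$,
\[
\jv{x \preceq V \land \chi_k(x,Y) \land \Bd_y\, \chi_k(x,y)}_J
\ \leq\ \jv{\chi_k(i,Y) \land \Bd_y\, \chi_k(i,y)}_J \ =\ 0.
\]
So $Y$ witnesses each $G_{\chi_k}(V)$, and $\jv{G(V)}_J = 1$.

Every member of $\cC_2$ also has the same $G$-type as $V$. A second application of Lemma~\ref{lem:escape} gives
\[
\jv{G(V) \land \Bd_v\, G(v)}_J = 0.
\]
Hence $\jv{\Bd_v\, G(v)}_J = 0$. By \eqref{eq:unbounded} and Lemma~\ref{lem:sound}, $\jv{\sigma}_J = 1$. This means that $\neg \bv{\sigma} \in J$.

On the other hand, $\bv{\sigma} \leq \bv{M \preceq N}$ for every $M \in \cC_2$, so $\bv{\sigma} \in J$ by Lemma~\ref{lem:removable}(3). Therefore $1 \in J$, and $\cC_2$ is small by Lemma~\ref{lem:removable}(2).
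\end{proof}

\begin{remark}
The levels $V$ and $Y$ are not canonical, but we never collect them. Each is used only to prove that a certain class is small. The sets to which Replacement is applied are determined by their indices.
\end{remark}

\section{From Boundedness to Arithmetic}
\label{sec:arithmetic}

Throughout this section we work in $\IZFR$ with a Boolean cover $B$. We take $R(M,x)$ to say that there is a monomorphism $\Delta\, \TC(\{x\}) \to M$, where $\TC$ denotes transitive closure.

\subsection{Sets below a level}

\begin{lemma}
\label{lem:control}
For each $B$-level $N$, the class $R_{1,N}$ is a set.
\end{lemma}

\begin{proof}
Let $x \in R_{1,N}$ and $X = \TC(\{x\})$. Composing with an initial embedding gives a monomorphism $\Delta X \to N$. It is represented by a function $e : X \times |N| \to B$. If $e(u,-) = e(v,-)$, then totality and injectivity give
\[
1 = \bigvee_{a} e(u,a) = \bigvee_{a} \bigl(e(u,a) \land e(v,a)\bigr) \leq [u = v].
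\]
Since $B$ is a cover, $u = v$. Thus $X$ injects into the set $W = B^{|N|}$.

Consequently $(X,\in,x)$ is isomorphic to a triple $(Z,E,z)$ with $Z \subseteq W$, $E \subseteq Z^2$ and $z \in Z$. These triples form a set. By $\in$-induction, an isomorphism between transitive sets is the identity, so each triple arises from at most one $x$. Separation and Replacement now apply.
\end{proof}

\subsection{Truncation}
\label{sec:truncation}

The universe is not a set. The following refinement of this fact lets us produce a numerical witness without Markov's principle. As usual, $V_0 = \emptyset$, $V_{n+1} = \mathcal{P}(V_n)$, and $V_\omega$ is the transitive set $\bigcup_n V_n$.

\begin{lemma}
\label{lem:truncation}
Let $Q$ be a decidable predicate on $\omega$, and let $A$ be $\exists m\, Q(m)$. If the class
\[
\cX = \{x \mid A \to x \in V_\omega\}
\]
is a set, then $A$ holds.
\end{lemma}

\begin{proof}
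By $\in$-recursion on $x$, simultaneously for all $k \in \omega$, define
\[
t_k(x) = \{t_{k+1}(u) \mid u \in x \land \neg Q(k)\}.
\]
If $Q(m)$ holds, then $t_m(x) = \emptyset$ for all $x$, and downward induction gives $t_k(x) \in V_{m-k+1}$ for $k \leq m$. Hence $t_0(x) \in \cX$ for every $x$.

We prove by $\in$-induction on $y$ that
\[
\forall k\, \bigl(t_k(y) \in y \to A\bigr).
\]
Suppose that $z = t_k(y)$ belongs to $y$. If $Q(k)$, then $A$ holds. If $\neg Q(k)$, then $t_{k+1}(z) \in t_k(y) = z$, and the induction hypothesis for $z$ gives $A$.

If $\cX$ is a set, then $t_0(\cX) \in \cX$, and so $A$ holds.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:barr} shows that (2) implies (3). Next, $\IZFR + \Barr$ is a subtheory of $\ZFC$. Working in $L[f]$ shows that $\ZFC$ is conservative over $\ZF$ for sentences of the given form. So (3) implies (1).

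Assume (1), and work in $\IZFR + \BF$. Let $B$ be a cover witnessing $\BF$, and take a monomorphism $\Delta V_\omega \to N$ into a $B$-level. Fix $f : \omega \to \omega$. Let $A$ be $\exists m\, P(f \res m)$, and let $\cX$ be the class in Lemma~\ref{lem:truncation}.

We claim that $\cX \subseteq R_{\bv{\sigma},N}$. Let $x \in \cX$ and $X = \TC(\{x\})$. By $\BF$ there is a monomorphism $\Delta X \to N'$ into some $B$-level. By Lemma~\ref{lem:Blevels}(1), let $M$ be a $B$-level which is $N$ on $[A]$ and $N'$ on $\neg [A]$.

The relation $(u,v) \mapsto [u = v]$ is an injective partial function from $\Delta X$ to $\Delta V_\omega$. Since $A$ implies $X \subseteq V_\omega$, it is total with value at least $[A]$. We thus have an injection of $\Delta X$ into $N$ on $[A]$, and into $N'$ on $\neg [A]$. Definition by cases gives a monomorphism $\Delta X \to M$, so $R(M,x)$ holds. Moreover, by \eqref{eq:sigma},
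\[
\bv{\sigma} \leq [A] \leq \bv{M \preceq N}.
\]
This proves the claim.

By Lemma~\ref{lem:control} and the Boundedness Theorem, $R_{\bv{\sigma},N}$ is a set. So $\cX$ is a set, and Lemma~\ref{lem:truncation} gives $A$. As $f$ was arbitrary, we have proved $\sigma$.
\end{proof}

For more complicated sentences, such as Borel determinacy, we obtain a Boolean-valued conclusion.

\begin{corollary}
Let $\sigma$ be any sentence of higher-order arithmetic provable in $\ZF$. Then $\IZFR$ proves that $\bv{\sigma} \neq 0$ in every cover witnessing $\BF$.
\end{corollary}

\begin{proof}
If $\bv{\sigma} = 0$, then $R_{0,N}$ is a set. By $\BF$ it contains every set, which is impossible.
\end{proof}

\section{How much does Boolean Foundation assume?}
\label{sec:howmuch}

Either Collection or the double negation of excluded middle would raise $\IZFR$ to the consistency strength of $\ZF$ for known reasons. We check that even $\Barr$ implies neither, and then return to $\IZFR$ alone.

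\subsection{Not excluded middle.}
\label{sec:notLEM}

\begin{proposition}[$\ZFC$]
For every frame $H$, the Heyting-valued universe $V^{(H)}$ satisfies $\IZFR + \Barr$. Hence this theory is consistent with the negation of $\forall p \in \Omega\, (p \lor \neg p)$.
\end{proposition}

\begin{proof}
The model satisfies $\IZF$ \cite{Grayson}, and its category of sets is equivalent to $\Sh(H)$ \cite{Fourman}. Embed the frame $H$ in the complete Boolean algebra $C = \prod_{j \in H} H_j$. Frames under $H$ correspond to internal frames of $\Sh(H)$, compatibly with the formation of sheaves \cite{JT}. So $C$ determines an internal frame $B$, whose sections over $h \in H$ are the elements of $C$ below the image of $h$. It is Boolean because $C$ is, and it is a cover because $H \to C$ is injective. Over each $h$, the internal sheaves on $B$ are the sheaves on that part of $C$. Epimorphisms between these split, by the axiom of choice. For the last assertion, take $H$ to be the frame of open subsets of the real line.
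\end{proof}

\subsection{Not Collection.}
\label{sec:notColl}

The following model is a semantic version of the slash and the Freyd cover used in \cite{Myhill} and \cite{Saving}.

\begin{proposition}
If $\ZFC$ has a countable transitive model, then $\IZFR + \Barr$ does not prove Collection.
\end{proposition}

\begin{proof}
Let $\fM$ be such a model, of height $\theta$. By recursion on $m \in \fM$, put
\[
K_m = \Bigl\{(m,X) \Bigm| X \subseteq \bigcup_{n \in m} K_n\Bigr\},
\]
and let $K$ be the union of the sets $K_m$. We call $m$ the label of $(m,X)$. Form a Kripke model with two nodes. The upper node is $\fM$. The root has domain $K$, its equality is identity, and the members of $(m,X)$ there are the elements of $X$. The transition map takes each element to its label.

Extensionality is immediate, and $\in$-induction follows by induction on the ranks of labels. For Infinity, put $\alpha^* = (\alpha, \{n^* \mid n < \alpha\})$ for $\alpha \leq \omega$, and take $\omega^*$. Each remaining axiom of $\IZFR$ says, possibly under a hypothesis, that a class $\{y \mid \phi(y)\}$ is a set. If the hypothesis is forced at the root, then it holds in $\fM$, where the class is a set $m$. By persistence of forcing,
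\[
\bigl(m, \{y \in K \mid \text{the root forces } \phi(y)\}\bigr)
\]
belongs to $K_m$, and it is the required set. So the model satisfies $\IZFR$.

By induction, at most $\beth_\alpha$ elements have a label of rank below $\alpha$, while $|K_\alpha| \geq |V_{\alpha+1}|$. Each element $(m,X)$ thus gives a map $X \to m$ with $|X| < \beth_\theta$. Conversely, every map $g : X \to m$ with $|X| < \beth_\theta$ and $m \in \fM$ arises in this way, up to isomorphism. To see this, choose an injection $h : X \to K_\alpha$ with $\alpha < \theta$. Take the set with label $m \times \{\alpha\}$ whose members at the root are the internal ordered pairs of $(g(u),\emptyset)$ and $h(u)$, for $u \in X$. Functions at the root are commuting squares whose label component lies in $\fM$. The category of sets at the root is therefore the Artin gluing of the sets of $\fM$ with the category $\mathcal{S}$ of sets of size below $\beth_\theta$.

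Let $U$ be the truth value which holds only at the upper node. In the model, put
\[
B_0 = \{p \in \Omega \mid U \leq p\}, \qquad B_1 = \{p \in \Omega \mid p \leq U\}, \qquad B = B_0 \times B_1.
\]
Both factors are Boolean. Since $[p] = (p \lor U, p \land U)$, the algebra $B$ is a cover. At the root, $\Sh(B_0)$ and $\Sh(B_1)$ are the closed and open parts of the gluing, namely $\mathcal{S}$ and the sets of $\fM$. At the upper node $B_0$ is trivial, and $\Sh(B)$ is the category of sets of $\fM$. Epimorphisms split in all these categories, so $\Barr$ holds.

Finally, choose well-orderings $r_n$ of $\omega$ whose types $\alpha_n < \theta$ are cofinal in $\theta$. The sequence $(r_n)$ is a relation in $\mathcal{S}$, so it is available as a parameter. Let $\phi(n,y)$ say that $y$ is a $B_0$-level whose ranks have the order type of $r_n$. The model satisfies $\forall n \in \omega\, \exists y\, \phi(n,y)$: at the root we use $V_{\alpha_n}$, and at the upper node the condition is trivial. The sizes of the $V_{\alpha_n}$ are cofinal in $\beth_\theta$. So any witnesses at the root have labels of ranks cofinal in $\theta$, and no element of $K$ has witnesses for all $n$ among its members.
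\end{proof}

In this model the levels over $B_0$ have a definable cofinal $\omega$-sequence, with a parameter. Thus a cover witnessing $\BF$ need not itself give a Boolean-valued model of $\ZF$, and some part of it may have to be removed.

\subsection{What remains without it.}

By an \textbf{invariant} of $B$-levels we mean a definable function from $B$-levels to sets which takes equal values on isomorphic levels. Classically, with $B = \{0,1\}$, the height of a level is an invariant with a proper class of values.

\begin{theorem}
\label{thm:invariants}
Let $\pi$ be a $\Pi^0_1$ theorem of $\ZF$. Then $\IZFR$ proves the following scheme. If $B$ is any complete Boolean algebra, and the values of some invariant of $B$-levels do not form a set, then $\pi$ holds.
\end{theorem}

\begin{proof}
Let $E$ be the invariant, and let $R(M,x)$ be $x = E(M)$. If $\bv{M \preceq N} = 1$, then $M$ is isomorphic to a member of $I_N$. So $R_{1,N}$ is a set by Replacement. Suppose that some number is a counterexample to $\pi$. Then $\bv{\pi} = 0$ by S3, and the Boundedness Theorem says that $R_{0,N}$ is a set. This is the class of all values of $E$, a contradiction. Since the matrix of $\pi$ is decidable, $\pi$ follows.
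\end{proof}

\begin{corollary}
\label{cor:barrier}
Suppose that $\IZFR$ fails to prove some $\Pi^0_1$ theorem of $\ZF$. Then $\IZFR$ is consistent with the scheme saying that, for every complete Boolean algebra $B$, every invariant of $B$-levels has only a set of values.
\end{corollary}

\begin{proof}
If $\IZFR$ does not prove $\pi$, then it is consistent with the existence of a counterexample to $\pi$. The preceding proof derives the scheme from such a counterexample.
\end{proof}

By G\"odel's second incompleteness theorem, the hypothesis of the corollary holds if $\ZF$ is consistent and proves the consistency of $\IZFR$.

\section{Conclusion and further questions}

Over $\IZFR$, the single sentence $\BF$ yields every $\Pi^0_2$ theorem of $\ZF$, and every $\Pi^1_1$ theorem in Kleene normal form. Any model of $\IZFR$ in which one of these theorems fails must therefore fail to satisfy $\BF$, and so also Barr's theorem. If a model contains a counterexample to a $\Pi^0_1$ theorem of $\ZF$, then over every complete Boolean algebra its levels have no invariant with a proper class of values.

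We have not determined the consistency strength of $\IZFR$ itself. By the Main Theorem, that problem is now equivalent to a relative consistency question about one sentence: does the consistency of $\IZFR$ imply that of $\IZFR + \BF$? Our argument needs $\BF$ because it measures sets against a totally ordered hierarchy. In a Boolean cover the sizes of arbitrary objects already bound sets, by the proof of Lemma~\ref{lem:control}, but those sizes need not be comparable. Classically one would pass to the constructible universe, and we know of no substitute for that step here.

We also do not know whether $\IZF$ proves $\BF$, or whether $\IZFR + \BF$ proves transfinite induction, in its inductive form, along every primitive recursive ordering which $\ZF$ proves well-founded.

Finally, it would be useful to have a version of the Boundedness Theorem for type theory. There it might allow the double negation of excluded middle in Carneiro's theorem \cite{Carneiro} to be replaced by a hypothesis on a Boolean cover.

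\begin{thebibliography}{99}

\bibitem{Barr} M. Barr, Toposes without points, \emph{Journal of Pure and Applied Algebra} 5 (1974), 265--280.

\bibitem{BL} A. Bauer and P. L. Lumsdaine, On the Bourbaki--Witt principle in toposes, \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 155 (2013), 87--99.

\bibitem{Blass} A. Blass, Injectivity, projectivity, and the axiom of choice, \emph{Transactions of the American Mathematical Society} 255 (1979), 31--59.

\bibitem{Carneiro} M. Carneiro, CIC + EM $\vdash$ Con(ZF): the consistency of ZF in type theory with excluded middle and no choice, arXiv:2609.23143, 2026.

\bibitem{Fourman} M. P. Fourman, Sheaf models for set theory, \emph{Journal of Pure and Applied Algebra} 19 (1980), 91--101.

\bibitem{FourmanScott} M. P. Fourman and D. S. Scott, Sheaves and logic, in \emph{Applications of Sheaves}, Lecture Notes in Mathematics 753, Springer, 1979, 302--401.

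\bibitem{Friedman73} H. Friedman, The consistency of classical set theory relative to a set theory with intuitionistic logic, \emph{Journal of Symbolic Logic} 38 (1973), 315--319.

\bibitem{Friedman78} H. Friedman, Classically and intuitionistically provably recursive functions, in \emph{Higher Set Theory}, Lecture Notes in Mathematics 669, Springer, 1978, 21--27.

\bibitem{FS} H. Friedman and A. \v{S}\v{c}edrov, The lack of definable witnesses and provably recursive functions in intuitionistic set theories, \emph{Advances in Mathematics} 57 (1985), 1--13.

\bibitem{Goodman} N. D. Goodman, Replacement and collection in intuitionistic set theory, \emph{Journal of Symbolic Logic} 50 (1985), 344--348.

\bibitem{Grayson} R. J. Grayson, Heyting-valued models for intuitionistic set theory, in \emph{Applications of Sheaves}, Lecture Notes in Mathematics 753, Springer, 1979, 402--414.

\bibitem{Henkin} L. Henkin, Completeness in the theory of types, \emph{Journal of Symbolic Logic} 15 (1950), 81--91.

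\bibitem{JT} A. Joyal and M. Tierney, An extension of the Galois theory of Grothendieck, \emph{Memoirs of the American Mathematical Society} 51 (1984), no.~309.

\bibitem{Myhill} J. Myhill, Some properties of intuitionistic Zermelo--Frankel set theory, in \emph{Cambridge Summer School in Mathematical Logic}, Lecture Notes in Mathematics 337, Springer, 1973, 206--231.

\bibitem{Saving} M. Saving, On the existence and disjunction properties in structural set theory, arXiv preprint, December 2023.

\bibitem{Shulman} M. Shulman, Comparing material and structural set theories, \emph{Annals of Pure and Applied Logic} 170 (2019), 465--504.

\bibitem{Zermelo} E. Zermelo, \"Uber Grenzzahlen und Mengenbereiche, \emph{Fundamenta Mathematicae} 16 (1930), 29--47.

\end{thebibliography}

\end{document}
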